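\documentclass[12pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint,enumerate}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{ques}[theorem]{Question}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\bRic}{biRic}
\DeclareMathOperator{\Sc}{Sc}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\Cut}{Cut}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\Div}{div}
\newcommand{\dd}{\,\mathrm d}

\begin{document}

\title[Optimal volume growth without $\mu$-bubbles]{Optimal volume growth under positive bi-Ricci curvature without $\mu$-bubbles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\textbf{Abstract.} We give a short proof of the optimal linear volume growth of complete non-compact manifolds $(M^n,g)$ with $\Ric\ge0$ whose bi-Ricci curvature is at least $n-2$ outside a compact set. The result is due to Zhou--Zhu for $n\le7$ and to Zhu in general. Their proofs use $\mu$-bubbles and a spectral Bishop--Gromov theorem. Ours replaces these by the second variation of geodesics and one integration by parts, and it is the same in every dimension $n\ge3$.

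\tableofcontents

\section{Introduction}

The theorems of Myers and Bishop bound the diameter and the volume of a manifold with uniformly positive Ricci curvature. If the Ricci curvature is only nonnegative, the manifold may be non-compact, and one asks how much the positivity of a weaker curvature slows down its volume growth. Gromov \cite{Gro86} asked whether $\Ric\ge0$ and $\Sc\ge2$ imply $\vol(B_R(p))\le C(n)R^{n-2}$. Munteanu--Wang \cite{MW22} settled the case $n=3$, Chodosh--Li--Stryker \cite{CLS23} introduced $\mu$-bubbles into the problem, and Wei--Xu--Zhang \cite{WXZ24} found the sharp asymptotic constant for $n=3$. Proofs in all dimensions appear in the recent preprints \cite{Ant26,Ge26,KZ26}.

The bi-Ricci curvature of Shen--Ye \cite{SY96} equals half the scalar curvature when $n=3$. Its model space is the cylinder $\mathbb S^{n-1}\times\mathbb R$, where $\bRic\ge n-2$. Antonelli--Xu \cite{AX24} proved linear volume growth for $n\le5$ and raised the following question about higher dimensions.

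\begin{ques}\label{Ques}
Suppose that $M^n$ is complete and non-compact, with $\Ric\ge0$ on $M$ and $\bRic\ge n-2$ off a compact set. Must its volume growth be linear? If $M$ has one end, is its isoperimetric profile asymptotically at most $|\mathbb S^{n-1}|$?
\end{ques}

Both answers are affirmative, by the work of Zhou--Zhu \cite{ZZ24} for $n\le7$ and of Zhu \cite{Zhu26} for all $n$. The purpose of this paper is to give a simpler proof of their theorem.

\begin{theorem}\label{Thm: growth}
Let $(M^n,g)$, $n\ge3$, be connected, complete and non-compact. Suppose that $\Ric\ge0$ on $M$ and that $\bRic\ge n-2$ outside a compact set. Then
$$\Theta^1(\infty)=\lim_{R\to\infty}\frac{\vol(B_R(p))}{R}$$
exists and does not depend on $p\in M$, and one of the following holds:
\begin{enumerate}[(1)]
\item $M$ is isometric to $N\times\mathbb R$ for a closed manifold $N$ with $\Ric_N\ge n-2$, and $\Theta^1(\infty)=2\vol(N)\le2|\mathbb S^{n-1}|$;
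\item $M$ has exactly one end, and $\Theta^1(\infty)\le|\mathbb S^{n-1}|$.
\end{enumerate}
\end{theorem}

\begin{remark}
Equality holds in (1) for the round cylinder, and in (2) for a round half-cylinder closed off by a convex cap.
\end{remark}

\begin{corollary}\label{Cor: iso}
In case (2), the isoperimetric profile satisfies $I_M(v)\le|\mathbb S^{n-1}|$ for every $v>0$.
\end{corollary}

Let us recall what the known proofs require. In \cite{ZZ24}, a separating $\mu$-bubble is constructed, and its stability gives a spectral lower bound for its Ricci curvature. Its area is then bounded by the spectral Bishop--Gromov theorem of \cite{AX24}, whose proof involves a second minimization problem, for weighted isoperimetric regions. To pass from area to volume growth, \cite{ZZ24} also uses the Shen--Sormani theorem on $H_{n-1}(M)$ \cite{SS01} and Sormani's properness theorem for Busemann functions \cite{Sor98}. For $n\ge8$ the hypersurfaces may be singular, and \cite{Zhu26} extends the spectral theorem to a class of singular spaces. The methods of Antonelli \cite{Ant26} and Koirala \cite{Koi26} avoid hypersurfaces. They give linear growth when $\bRic\ge n-2$ on all of $M$, but not the sharp constant.

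Our proof uses no geometric measure theory, spectral comparison, homology or limit spaces. The idea is to repeat the proofs of Myers and Bishop in $M$ itself, with one direction left out of the trace. Suppose for a moment that $u$ is a function with parallel unit gradient, and let $r$ be the distance from a point. Along a geodesic with velocity $v\perp\nabla u$, the trace of $\nabla^2r$ over $(\nabla u)^\perp$ is controlled by the curvature
$$\Ric(v,v)-\Rm(\nabla u,v,v,\nabla u)=\bRic(v,\nabla u)-\Ric(\nabla u,\nabla u)\ge n-2.$$
This trace is therefore at most $(n-2)\cot r$, as on $\mathbb S^{n-1}$, and the divergence theorem turns that into a volume bound for thin slabs $\{|u-t|<\delta\}$.

In general, smoothing a distance function by the heat flow gives a function $u$ for which $1-|\nabla u|^2$, $|\nabla^2u|^2$ and $\Ric(\nabla u,\nabla u)$ are small on average far out along a ray (Lemma \ref{Lem: u}). This is enough, because the error in the comparison is controlled by the integrals of these quantities along the geodesic (Lemma \ref{Lem: comparison}). The uniform volume bound of \cite{ZZ24,Zhu26} follows at no extra cost.

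\begin{theorem}\label{Thm: bound}
Under the hypotheses of Theorem \ref{Thm: growth}, we have $\vol(B_R(p))\le2|\mathbb S^{n-1}|R$ for all $p\in M$ and $R>0$.
\end{theorem}

Several ingredients have a long history. Almost linear functions and their use with the segment inequality are due to Cheeger--Colding \cite{CC96}, and the heat flow version to Colding--Naber \cite{CN12}. Such functions were combined with Bochner formulas to study positive scalar and intermediate curvature in \cite{WXZZ22,CM25,Ant26}. Partial traces of $\nabla^2r$ are familiar from the study of $k$-th Ricci curvature \cite{Wu87,She93}. The plan of bounding the diameter of cross-sections before their volume follows \cite{CLS23,AX24}. The monotonicity used in our last step goes back to Sormani \cite{Sor98}; on the existence of the limit, see also \cite[Appendix A]{NPZ24}. What appears to be new is Lemma \ref{Lem: comparison} and its use to obtain the sharp constant.

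\section{Proof of main theorems}

Throughout, $M$ is as in Theorem \ref{Thm: growth}. The condition $\bRic\ge n-2$ means that
$$\bRic(v,w):=\Ric(v,v)+\Ric(w,w)-\Rm(v,w,w,v)\ge n-2$$
for all orthonormal $v,w$. We write $\fint$ for averages and omit the volume element. Unless we say otherwise, $C$ denotes a constant depending only on $n$. Besides the Bochner formula and the Bishop--Gromov and splitting theorems, we use four standard facts about complete manifolds with $\Ric\ge0$.

\begin{enumerate}[(F1)]
\item The heat kernel has total mass one and, with $d=\dist(x,y)$, it satisfies \cite{LY86}
$$C^{-1}\exp\Big(-\frac{d^2}{3\tau}\Big)\le\vol(B_{\sqrt\tau}(x))\,H(x,y,\tau)\le C\exp\Big(-\frac{d^2}{5\tau}\Big).$$
So if $\rho$ is $1$-Lipschitz, its heat flow $P_\tau\rho$ is smooth for $\tau>0$ and $|P_\tau\rho-\rho|\le C\sqrt\tau$. Moreover $P_\tau\rho$ is $1$-Lipschitz \cite{RS05}.

\item For $y\notin\Cut(x)$, let $\sigma_{xy}$ be the minimizing geodesic from $x$ to $y$. Every continuous $F\ge0$ satisfies the segment inequality \cite[Theorem 2.11]{CC96}
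$$\fint_{B_L(p)\times B_L(p)}\Big(\int_{\sigma_{xy}}F\dd s\Big)\le CL\fint_{B_{2L}(p)}F.$$

\item The function $r=\dist(x,\cdot)$ is locally semiconcave on $M\setminus\{x\}$, so its distributional Hessian is a measure with nonpositive singular part \cite{MMU14}. Write $\nabla^2r$ for the classical Hessian, defined off the null set $\Cut(x)\cup\{x\}$. For a smooth symmetric tensor $T\ge0$ and a Lipschitz function $\xi\ge0$ with compact support in $M\setminus\{x\}$, integration by parts then gives
\begin{equation}\label{Eq: parts}
0\le\int_M\Big(T(\nabla r,\nabla\xi)+\xi\langle T,\nabla^2r\rangle+\xi\,(\Div T)(\nabla r)\Big).
\end{equation}

\item The Busemann function $b=\lim_{t\to\infty}\big(t-\dist(\cdot,\gamma(t))\big)$ of a ray $\gamma$ is $1$-Lipschitz, with $|\nabla b|=1$ almost everywhere and $\Delta b\ge0$ in the sense of distributions \cite{CG71}.
\end{enumerate}

Fix a unit-speed ray $\gamma:[0,\infty)\to M$, and put $o=\gamma(0)$ and $\rho=\dist(o,\cdot)$.

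\begin{lemma}\label{Lem: u}
There is a smooth function $u$ on $M$ such that $|\nabla u|\le1$, the difference $u-\rho$ is bounded, and the nonnegative function
$$e:=1-|\nabla u|^2+|\nabla^2u|^2+\Ric(\nabla u,\nabla u)$$
satisfies, as $t\to\infty$,
$$\fint_{B_{10}(\gamma(t))}e\to0.$$
Moreover $u(\gamma(t))-t\to0$.
\end{lemma}

\begin{proof}
Let $u_\tau=P_\tau\rho$ and $w_\tau=1-|\nabla u_\tau|^2\ge0$, and let $e_\tau$ be the function $e$ formed from $u_\tau$. By the Bochner formula, for $\tau\ge1$,
$$(\partial_\tau-\Delta)(\tau w_\tau)=w_\tau+2\tau\big(|\nabla^2u_\tau|^2+\Ric(\nabla u_\tau,\nabla u_\tau)\big)\ge e_\tau.$$
Since $\tau w_\tau\ge0$, comparison with the Dirichlet problems on an exhaustion of $M$ gives
$$3w_3\ge\int_1^2P_{3-\tau}e_\tau\dd\tau.$$
On the other hand, $w_3\circ\gamma\le2\big(1-(u_3\circ\gamma)'\big)$ and $u_3(\gamma(t))-t$ is bounded. Hence $\int_0^\infty w_3(\gamma(t))\dd t<\infty$. By Fubini's theorem we can fix $\tau\in[1,2]$ such that $(P_{3-\tau}e_\tau)\circ\gamma$ is integrable on $[0,\infty)$. The lower bound in (F1) shows that $s\mapsto\fint_{B_{11}(\gamma(s))}e_\tau$ is integrable too. By Bishop--Gromov,
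$$\fint_{B_{10}(\gamma(t))}e_\tau\le C\int_t^{t+1}\Big(\fint_{B_{11}(\gamma(s))}e_\tau\Big)\dd s\to0.$$
Finally, $u_\tau(\gamma(t))-t$ is bounded and non-increasing, so it has a limit $c$. Take $u=u_\tau-c$.
\end{proof}

For $y\notin\Cut(x)$, define
$$E(x,y)=e(x)+e(y)+\int_{\sigma_{xy}}e\dd s,\qquad\mathcal E=E+\sqrt E.$$
Let $\sigma=\sigma_{xy}$ have unit speed and length $\ell>0$, and put $z=u(y)-u(x)$. The slope $a=(u\circ\sigma)'$ has mean value $z/\ell$ and satisfies $|a|\le1$ and $|a'|\le|\nabla^2u|$. Therefore, on all of $[0,\ell]$,
\begin{equation}\label{Eq: slope}
|a-z/\ell|\le\sqrt{\ell E}\qquad\text{and}\qquad a^2\le z^2/\ell^2+2\sqrt{\ell E}.
\end{equation}

For $\eta\in(0,1)$, we take traces against the tensor
$$T=g-(1-\eta)\,\mathrm du\otimes\mathrm du,\qquad\eta g\le T\le g.$$
The next lemma is the only place where the bi-Ricci bound enters in the one-ended case.

\begin{lemma}\label{Lem: comparison}
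With the notation above, suppose that $\ell\le10$ and that $\bRic\ge n-2$ along $\sigma$. Let $r=\dist(x,\cdot)$, and let $\varphi$ be a smooth function on $[0,\ell]$ with $\varphi(0)=0$ and $|\varphi|,|\varphi'|\le1$. Then
$$\varphi(\ell)^2\,\langle T,\nabla^2r\rangle(y)\le(n-2)\int_0^\ell(\varphi'^2-\varphi^2)\dd s+C\Big(\eta+\frac{z^2}{\ell}\Big)+C_\eta\,\mathcal E(x,y),$$
where $C_\eta$ depends only on $n$ and $\eta$.
\end{lemma}

\begin{proof}
Let $v=\sigma'$ and let $\Pi$ be the orthogonal projection onto $v^\perp$. Put
$$W=\sqrt{1-\eta}\,\nabla u,\qquad\alpha=\langle W,v\rangle,\qquad k=|\Pi W|^2=|W|^2-\alpha^2.$$
The bi-Ricci bound for the orthogonal pair $v$ and $\Pi W=W-\alpha v$ expands to
$$|W|^2\Ric(v,v)-2\alpha\Ric(v,W)+\Ric(W,W)-\Rm(W,v,v,W)\ge(n-2)k.$$
(Both sides vanish if $\Pi W=0$.) Since $\Ric\ge0$, we have
$$-2\alpha\Ric(v,W)\le\eta\Ric(v,v)+\eta^{-1}\alpha^2\Ric(W,W).$$
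Using $\alpha^2\le|W|^2\le1-\eta$ and $\Ric(W,W)\le e$, we obtain
\begin{equation}\label{Eq: curvature}
\Ric(v,v)-\Rm(W,v,v,W)\ge(n-2)k-\eta^{-1}e.
\end{equation}

Regard $T$ as an endomorphism and let $A=T^{1/2}$. As $\eta g\le T\le g$, we have $|\nabla A|\le C_\eta|\nabla^2u|$. Take a parallel orthonormal frame $X_1,\dots,X_n$ along $\sigma$, and set $V_i=\varphi\,\Pi AX_i$. These fields are normal to $\sigma$ and vanish at $x$, so the index lemma gives
$$\nabla^2r\big(V_i(\ell),V_i(\ell)\big)\le\int_0^\ell\big(|V_i'|^2-\Rm(V_i,v,v,V_i)\big)\dd s.$$
Sum over $i$. The left side becomes $\varphi(\ell)^2\langle T,\nabla^2r\rangle(y)$, and $\sum_i\Rm(V_i,v,v,V_i)$ is $\varphi^2$ times the left side of \eqref{Eq: curvature}. Since $\Pi$ is parallel and $|\Pi A|^2=\operatorname{tr}(\Pi T)=n-1-k$, we also have
$$\sum_i|V_i'|^2=|\varphi'\,\Pi A+\varphi\,\Pi A'|^2\le(n-1-k)\varphi'^2+C_\eta(\sqrt e+e).$$
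Consequently,
\begin{align*}
\varphi(\ell)^2\langle T,\nabla^2r\rangle(y)&\le\int_0^\ell\big((n-1-k)\varphi'^2-(n-2)k\varphi^2\big)\dd s+C_\eta\mathcal E\\
&\le(n-2)\int_0^\ell(\varphi'^2-\varphi^2)\dd s+(n-1)\int_0^\ell(1-k)\dd s+C_\eta\mathcal E.
\end{align*}
Finally, $1-k=1-(1-\eta)(|\nabla u|^2-a^2)\le\eta+e+a^2$, and \eqref{Eq: slope} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm: growth}]
We distinguish two cases according to the number of ends.

\medskip
{\it Case 1. $M$ has at least two ends.}

\medskip
The splitting theorem gives $M=N\times\mathbb R$ with $N$ closed. On a slice far from the origin, $\Ric_N(v,v)=\bRic(v,\partial_t)\ge n-2$ for every unit vector $v$. Hence $\vol(N)\le|\mathbb S^{n-1}|$ by Bishop's theorem, and clearly $\vol(B_R(p))/R\to2\vol(N)$ for every $p$.

\medskip
{\it Case 2. $M$ has one end.}

\medskip
{\it 1. Choice of poles.} Put $U_t=B_5(\gamma(t))$. Minimizing geodesics between points of $U_t$ stay in $B_{10}(\gamma(t))$, so Lemma \ref{Lem: comparison} applies to them when $t$ is large. We shall use the following observation twice.

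\begin{itemize}
\item[$(*)$] Let $F_t\ge0$ be functions with $\fint_{U_t}F_t\to0$, and let $y_t\in\bar B_4(\gamma(t))$. Then there are points $y_t'$, which can be chosen outside any given null sets, such that $\dist(y_t,y_t')\to0$ and $F_t(y_t')\to0$.
\end{itemize}
Indeed, Bishop--Gromov gives $\fint_{B_\varepsilon(y_t)}F_t\le(9/\varepsilon)^n\fint_{U_t}F_t$ for $\varepsilon\le1$, and it suffices to let $\varepsilon=\varepsilon_t$ tend to zero slowly.

By Lemma \ref{Lem: u}, Bishop--Gromov and (F2), the average of $E$ over $U_t\times U_t$ tends to zero. By Cauchy--Schwarz, so does the average of $\mathcal E$. Applying $(*)$ to $F_t(x)=\fint_{U_t}\mathcal E(x,\cdot)$ and $y_t=\gamma(t)$, we find points $x_t$ with
\begin{equation}\label{Eq: pole}
\dist(x_t,\gamma(t))\to0,\qquad\fint_{U_t}\mathcal E(x_t,\cdot)\to0.
\end{equation}
In particular $u(x_t)-t\to0$. Also $|\nabla u(x_t)|\to1$, since $e(x_t)\le\mathcal E(x_t,\cdot)$.

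\medskip
{\it 2. Diameter bound.} The function $D(y)=\dist\big(y,\gamma(u(y))\big)$ is defined and continuous outside a compact set. We claim that
\begin{equation}\label{Eq: diameter}
\limsup_{y\to\infty}D(y)\le\pi.
\end{equation}

Suppose first that $y_i\to\infty$, $D(y_i)\le4$ and $D(y_i)\to\ell_0>\pi$. Put $t_i=u(y_i)$. By \eqref{Eq: pole} and $(*)$, there are points $y_i'\notin\Cut(x_{t_i})$ with $\dist(y_i,y_i')\to0$ and $\mathcal E(x_{t_i},y_i')\to0$. Then
$$\ell_i:=\dist(x_{t_i},y_i')\to\ell_0\qquad\text{and}\qquad u(y_i')-u(x_{t_i})\to0.$$
Apply Lemma \ref{Lem: comparison} with $\varphi(s)=\sin(\pi s/\ell_i)$, and let $i\to\infty$ and then $\eta\to0$. We get
$$0\le(n-2)\,\frac{\ell_0}{2}\Big(\frac{\pi^2}{\ell_0^2}-1\Big),$$
a contradiction. Thus \eqref{Eq: diameter} holds for points with $D\le4$, and in particular the set $\{D=4\}$ is bounded.

Since $M$ has one end, there is a connected open set $\Omega$ with bounded complement on which $D\ne4$. It contains $\gamma(t)$ for large $t$, and $D(\gamma(t))=|u(\gamma(t))-t|\to0$. Hence $D<4$ on $\Omega$, and \eqref{Eq: diameter} follows.

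\medskip
{\it 3. Optimal volume growth.} We first choose a test function. Fix $\lambda\in(0,1)$, $\varepsilon\in(0,1)$ and $r_0$ with $\pi<r_0<\min\{4,\pi/\lambda\}$. Let $\chi$ be a smooth non-decreasing function, equal to $0$ on $[0,\varepsilon]$ and to $1$ on $[2\varepsilon,\infty)$. Write $\sn(r)=\sin\lambda r$, and define $f\ge0$ and $q$ on $[0,\pi/\lambda)$ by
$$f(r)=\frac{\chi(r)}{\sn^{n-2}(r)}\int_r^{\pi/\lambda}\sn^{n-2},\qquad q(r)=1-\chi(r)+\frac{\chi'(r)}{\sn^{n-2}(r)}\int_r^{\pi/\lambda}\sn^{n-2}.$$
The function $q$ is continuous, nonnegative and supported in $[0,2\varepsilon]$, and we extend it by zero. We have $(f\sn^{n-2})'=(q-1)\sn^{n-2}$, that is,
\begin{equation}\label{Eq: ode}
f'+(n-2)\lambda\cot(\lambda r)\,f=q-1.
\end{equation}
Since $f\sn^{n-2}$ vanishes at both ends of the interval,
$$|\mathbb S^{n-2}|\int_0^{2\varepsilon}q\,\sn^{n-2}=|\mathbb S^{n-2}|\int_0^{\pi/\lambda}\sn^{n-2}=\frac{|\mathbb S^{n-1}|}{\lambda}.$$
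As $r/\sn(r)$ is increasing, it follows that
\begin{equation}\label{Eq: mass}
\int_{\mathbb R^{n-1}}q(|w|)\dd w\le\Big(\frac{2\varepsilon}{\sin2\lambda\varepsilon}\Big)^{n-2}\frac{|\mathbb S^{n-1}|}{\lambda}.
\end{equation}

Fix $\psi_1\in C_c^\infty((-1,1))$ with $\psi_1\ge0$ and $\int\psi_1=1$. For $0<\delta<r_0-\pi$, set
$$\psi(s)=\delta^{-1}\psi_1(s/\delta)\qquad\text{and}\qquad\eta=\delta^3.$$
In the rest of this step, $C$ may depend on the choices above but not on $\delta$ or $t$, and $C_\delta$ may also depend on $\delta$. The symbol $o(1)$ refers to $t\to\infty$ with all other parameters fixed.

Write $x=x_t$, $r=\dist(x,\cdot)$ and $\mathcal E=\mathcal E(x,\cdot)$. By \eqref{Eq: diameter}, for large $t$ we have
$$S_t:=\{|u-t|\le\delta\}\subset B_{r_0}(x)\subset U_t,$$
and $|u-u(x)|\le2\delta$ on $S_t$. So $\xi=\psi(u-t)f(r)$ is admissible in \eqref{Eq: parts}. Almost everywhere on $S_t\cap\{r\ge\varepsilon\}$, we have
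\begin{align*}
\langle T,\nabla^2r\rangle&\le(n-2)\lambda\cot\lambda r+C\delta^2+C_\delta\mathcal E,\\
|T(\nabla r,\nabla r)-1|&\le\langle\nabla u,\nabla r\rangle^2\le C\delta^2+C\mathcal E,\\
|T(\nabla r,\nabla u)|&\le1-(1-\eta)|\nabla u|^2\le\delta^3+\mathcal E,\\
|\Div T|&\le C|\nabla^2u|\le C\mathcal E.
\end{align*}
The first line is Lemma \ref{Lem: comparison} with $\varphi=\sn$, because $\int_0^r(\varphi'^2-\varphi^2)\le\lambda\sin\lambda r\cos\lambda r$ and $\sn$ has a positive lower bound on $[\varepsilon,r_0]$. The second line follows from \eqref{Eq: slope}, and the last two follow from the definitions.

Now $\psi\le C/\delta$ and $|\psi'|\le C/\delta^2$. Also $\vol(U_t)\le C$ by Bishop's inequality, so $\int_{U_t}\mathcal E=o(1)$ by \eqref{Eq: pole}. Inserting the four estimates into \eqref{Eq: parts} and using \eqref{Eq: ode}, we obtain
\begin{equation}\label{Eq: slab}
\int_M\psi(u-t)\le\int_M\psi(u-t)\,q(r)+C\delta+o(1).
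\end{equation}

The integral on the right is over $B_{2\varepsilon}(x)$, and we compare it with Euclidean space. For $y\in B_{2\varepsilon}(x)\setminus\Cut(x)$, write $y=\exp_xw$ with $|w|=r(y)$. The first inequality in \eqref{Eq: slope}, evaluated at $x$, gives
$$\big|u(y)-t-\langle\nabla u(x),w\rangle\big|\le C\mathcal E(y)+|u(x)-t|.$$
Before the cut locus, the Jacobian of $\exp_x$ is at most one. Since $\psi$ is Lipschitz and $|\nabla u(x)|\to1$, it follows that
\begin{align*}
\int_M\psi(u-t)\,q(r)&\le\int_{T_xM}\psi\big(\langle\nabla u(x),w\rangle\big)\,q(|w|)\dd w+o(1)\\
&=\int_{\mathbb R^n}\psi(w_n)\,q(|w|)\dd w+o(1).
\end{align*}
Substitute this into \eqref{Eq: slab} and average over $t\in[t_0,R]$, with $t_0$ large and fixed. Since $\int\psi=1$ and $u-\rho$ is bounded, letting $R\to\infty$ gives
$$\limsup_{R\to\infty}\frac{\vol(B_R(o))}{R}\le\int_{\mathbb R^n}\psi(w_n)\,q(|w|)\dd w+C\delta.$$
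As $\delta\to0$, the right side tends to the left side of \eqref{Eq: mass}. Letting $\varepsilon\to0$ and then $\lambda\to1$, we conclude that
\begin{equation}\label{Eq: limsup}
\limsup_{R\to\infty}\frac{\vol(B_R(o))}{R}\le|\mathbb S^{n-1}|.
\end{equation}

\medskip
{\it 4. Existence of the limit.} Let $b$ be the Busemann function of $\gamma$. Since $b$ is $1$-Lipschitz and $b(\gamma(t))=t$, we have $u-D\le b\le\rho$ outside a compact set. By \eqref{Eq: diameter}, $b-\rho$ is bounded. So $b$ is proper and $V(s)=\vol\{b<s\}$ is finite. For every nonnegative $\zeta\in C_c^\infty(\mathbb R)$, (F4) gives
$$0\le-\int_M\langle\nabla b,\nabla(\zeta\circ b)\rangle=-\int_M\zeta'(b)=\int_{\mathbb R}\zeta''V\dd s.$$
Thus the non-decreasing function $V$ is convex, and $V(s)/s$ has a limit as $s\to\infty$. For any $p\in M$, the difference $b-\dist(p,\cdot)$ is bounded, so $\vol(B_R(p))/R$ has the same limit. By \eqref{Eq: limsup}, this limit $\Theta^1(\infty)$ is at most $|\mathbb S^{n-1}|$.
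\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm: bound}]
In Case 1, a ball of radius $R$ lies in the product of $N$ with an interval of length $2R$. In Case 2, convexity shows that every slope of $V$ is at most $\Theta^1(\infty)$. Hence
\[
\vol(B_R(p))\le V(b(p)+R)-V(b(p)-R)\le2R\,\Theta^1(\infty)\le2|\mathbb S^{n-1}|R.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor: iso}]
By the co-area formula, $\{b<s\}$ has perimeter $V'(s)\le|\mathbb S^{n-1}|$ for almost every $s$. By lower semicontinuity of the perimeter, the bound $|\mathbb S^{n-1}|$ holds for every $s$. The function $V$ is continuous, vanishes for very negative $s$, and is unbounded because it is convex and non-constant. So these sets realize every volume $v>0$.
\end{proof}

\begin{thebibliography}{WXZZ22}

\bibitem[Ant26]{Ant26} G. Antonelli, \emph{Universal volume growth bounds from positive intermediate curvature}, arXiv:2608.14507.

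\bibitem[AX24]{AX24} G. Antonelli and K. Xu, \emph{New spectral Bishop--Gromov and Bonnet--Myers theorems and applications to isoperimetry}, arXiv:2405.08918.

\bibitem[CC96]{CC96} J. Cheeger and T. H. Colding, \emph{Lower bounds on Ricci curvature and the almost rigidity of warped products}, Ann. of Math. (2) \textbf{144} (1996), 189--237.

\bibitem[CG71]{CG71} J. Cheeger and D. Gromoll, \emph{The splitting theorem for manifolds of nonnegative Ricci curvature}, J. Differential Geom. \textbf{6} (1971), 119--128.

\bibitem[CLS23]{CLS23} O. Chodosh, C. Li and D. Stryker, \emph{Volume growth of 3-manifolds with scalar curvature lower bounds}, Proc. Amer. Math. Soc. \textbf{151} (2023), 4501--4511.

\bibitem[CN12]{CN12} T. H. Colding and A. Naber, \emph{Sharp H\"older continuity of tangent cones for spaces with a lower Ricci curvature bound and applications}, Ann. of Math. (2) \textbf{176} (2012), 1173--1229.

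\bibitem[CM25]{CM25} A. Cucinotta and A. Mondino, \emph{On manifolds with almost non-negative Ricci curvature and integrally-positive $k^{th}$-scalar curvature}, arXiv:2504.06865.

\bibitem[Ge26]{Ge26} J. Ge, \emph{Heat kernel geometry and Gromov's volume growth conjecture}, arXiv:2608.13553.

\bibitem[Gro86]{Gro86} M. Gromov, \emph{Large Riemannian manifolds}, in Curvature and topology of Riemannian manifolds (Katata, 1985), Lecture Notes in Math. 1201, Springer, 1986, 108--121.

\bibitem[Koi26]{Koi26} R. Koirala, \emph{Volume growth under positive intermediate curvature and a Ricci lower bound}, arXiv:2608.17977.

\bibitem[KZ26]{KZ26} B. Kong and X. Zhu, \emph{Positive scalar curvature and volume growth}, arXiv:2608.14438.

\bibitem[LY86]{LY86} P. Li and S.-T. Yau, \emph{On the parabolic kernel of the Schr\"odinger operator}, Acta Math. \textbf{156} (1986), 153--201.

\bibitem[MMU14]{MMU14} C. Mantegazza, G. Mascellani and G. Uraltsev, \emph{On the distributional Hessian of the distance function}, Pacific J. Math. \textbf{270} (2014), 151--166.

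\bibitem[MW22]{MW22} O. Munteanu and J. Wang, \emph{Geometry of three-dimensional manifolds with scalar curvature lower bound}, preprint, 2022.

\bibitem[NPZ24]{NPZ24} D. Navarro, J. Pan and X. Zhu, \emph{On the topology of manifolds with nonnegative Ricci curvature and linear volume growth}, arXiv:2410.15488.

\bibitem[RS05]{RS05} M.-K. von Renesse and K.-T. Sturm, \emph{Transport inequalities, gradient estimates, entropy and Ricci curvature}, Comm. Pure Appl. Math. \textbf{58} (2005), 923--940.

\bibitem[SY96]{SY96} Y. Shen and R. Ye, \emph{On stable minimal surfaces in manifolds of positive bi-Ricci curvatures}, Duke Math. J. \textbf{85} (1996), 109--116.

\bibitem[She93]{She93} Z. Shen, \emph{On complete manifolds of nonnegative $k$th-Ricci curvature}, Trans. Amer. Math. Soc. \textbf{338} (1993), 289--310.

\bibitem[SS01]{SS01} Z. Shen and C. Sormani, \emph{The codimension one homology of a complete manifold with nonnegative Ricci curvature}, Amer. J. Math. \textbf{123} (2001), 515--524.

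\bibitem[Sor98]{Sor98} C. Sormani, \emph{Busemann functions on manifolds with lower bounds on Ricci curvature and minimal volume growth}, J. Differential Geom. \textbf{48} (1998), 557--585.

\bibitem[WXZZ22]{WXZZ22} J. Wang, Z. Xie, B. Zhu and X. Zhu, \emph{Positive scalar curvature meets Ricci limit spaces}, arXiv:2212.10416.

\bibitem[WXZ24]{WXZ24} G. Wei, G. Xu and S. Zhang, \emph{Volume growth and positive scalar curvature}, preprint, 2024.

\bibitem[Wu87]{Wu87} H. Wu, \emph{Manifolds of partially positive curvature}, Indiana Univ. Math. J. \textbf{36} (1987), 525--548.

\bibitem[ZZ24]{ZZ24} J. Zhou and J. Zhu, \emph{Optimal volume bound and volume growth for Ricci-nonnegative manifolds with positive bi-Ricci curvature}, arXiv:2406.18343.

\bibitem[Zhu26]{Zhu26} J. Zhu, \emph{Sharp volume estimates under positive bi-Ricci curvature in all dimensions}, arXiv:2611.35643.

\end{thebibliography}
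\end{document}
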